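\documentclass[10pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Ex{\mathcal{E}}
\def\Ca{\mathcal{C}}
\def\supp{{\rm supp}}
\def\lb{\llbracket}
\def\rb{\rrbracket}

\title{Higher Hasse--Witt matrices and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vlasenko's congruences for the higher Hasse--Witt matrices of a Laurent polynomial. The congruences for the Frobenius endomorphism and for derivations are two cases of one lemma, which is proved by a single induction using integration by parts. The argument involves only Laurent polynomials and works for every prime and every commutative coefficient ring. We also give a direct proof that the associated formal group laws are integral.
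\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Fix a commutative ring $R$ and a Laurent polynomial $f\in\Lambda=R[x_1^{\pm1},\ldots,x_n^{\pm1}]$. We write $\supp(f)\subset\Z^n$ for the set of exponents occurring in $f$, $\Delta\subset\R^n$ for its convex hull, and $\Delta^\circ$ for the interior of $\Delta$ (the relative interior if $\dim\Delta<n$). Suppose that
\[
J=\Delta^\circ\cap\Z^n
\]
is not empty. For $k\ge1$ let $\beta_k$ be the square matrix over $R$ with entries
\begin{equation}\label{beta}
(\beta_k)_{u,v}=\text{the coefficient of $x^{kv}$ in $x^uf^{k-1}$},\qquad u,v\in J.
\end{equation}
In particular $\beta_1$ is the identity matrix. Given a prime $p$, the matrices $\alpha_s=\beta_{p^s}$, $s\ge0$, are the \emph{higher Hasse--Witt matrices} of $f$. A ring endomorphism $\sigma$ of $R$ is called a \emph{Frobenius endomorphism} if $\sigma(r)\equiv r^p \bmod p$ for all $r\in R$. Endomorphisms and derivations of $R$ act on a matrix through its entries.

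Our aim is a simple proof of the following theorem of Vlasenko~\cite[Theorem~1]{V}.

\begin{theorem}\label{main}
Let $\sigma$ be a Frobenius endomorphism of $R$.
\begin{itemize}
\item[(i)] For $s\ge1$ we have
\[
\alpha_s\equiv\alpha_1\cdot\sigma(\alpha_1)\cdots\sigma^{s-1}(\alpha_1)\mod p.
\]
\item[(ii)] If $\alpha_1$ is invertible modulo $p$, then for $s\ge1$
\[
\alpha_{s+1}\cdot\sigma(\alpha_s)^{-1}\equiv\alpha_s\cdot\sigma(\alpha_{s-1})^{-1}\mod p^s.
\]
\item[(iii)] If $\alpha_1$ is invertible modulo $p$ and $D$ is a derivation of $R$, then for $s,m\ge0$
\[
D(\sigma^m(\alpha_{s+1}))\cdot\sigma^m(\alpha_{s+1})^{-1}\equiv D(\sigma^m(\alpha_s))\cdot\sigma^m(\alpha_s)^{-1}\mod p^{s+m}.
\]
\end{itemize}
\end{theorem}

The inverses in (ii) and (iii) make sense because, by (i), all matrices $\sigma^m(\alpha_s)$ are invertible modulo $p$ and hence modulo every power of $p$. In~\cite{V} the ring $R$ has characteristic zero; we will not need this.

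The idea of the proof can be seen in a small example. Take $f=x^{-1}+a+x$ over $R=\Z[a,a^{-1}]$, with $p=2$ and $D=d/da$. Here $J=\{0\}$, and $\alpha_1=a$, $\alpha_2=a^3+6a$ are the constant terms of $f$ and $f^3$. The quotient $\lambda=D(\alpha_1)/\alpha_1=1/a$ is the multiplier for which $D(f)-\lambda f$ has no constant term. What remains is a derivative:
\[
D(f)-\lambda f=x\frac{d}{dx}\Bigl(\frac{x^{-1}-x}{a}\Bigr).
\]
Modulo $2$, the square $f^2$ is a constant both for $D$ and for $x\frac d{dx}$. Multiplying by it we get
\[
D(f^3)-\lambda f^3\equiv x\frac{d}{dx}\Bigl(\frac{x^{-1}-x}{a}\,f^2\Bigr)\mod 2.
\]
The right-hand side has no constant term, so $D(\alpha_2)\equiv\lambda\alpha_2 \bmod 2$. This is (iii) for $s=1$, $m=0$. We will see that after the multiplier is corrected to $D(\alpha_2)/\alpha_2$ the remainder is again a derivative, so that the step can be repeated. Lemma~\ref{key} below carries this out in general.

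\bigskip

Congruences of this kind go back to Dwork~\cite{Dw}. For constant terms of powers of a Laurent polynomial they were proved in~\cite{SvS} and~\cite{MV}. We know of two methods for the matrix congruences.

The original proof in~\cite[\S\S2--3]{V} expands $f^{p^s-1}$ in recursively defined auxiliary polynomials, now called ghosts. One shows by induction that the ghosts are divisible by growing powers of $p$, bounds their Newton polytopes, and derives a recursion which expresses $\alpha_s$ through all the earlier matrices. Two further inductions give (ii) and then, using (ii), part (iii). This method was extended to tuples of polynomials by Varchenko and Zudilin~\cite[\S2]{VZ}, and ghosts remain the tool in recent work such as~\cite[\S5]{Ko}.

The second method is due to Beukers and Vlasenko~\cite{BV1}; see also the lectures~\cite{V2}. They construct a Cartier operator on a $p$-adically completed module of rational functions with poles of any order along $f=0$. A contraction argument splits this module into a free part of rank $\#J$ and a part consisting of formal derivatives, and the congruences follow by applying period maps. In~\cite{BV1} the prime $p$ is odd and the coefficient of $f$ at some vertex of $\Delta$ is a unit. Under geometric hypotheses, weaker forms of (ii) and (iii) were also obtained in~\cite{HLYY} from Katz's theory of expansion coefficients~\cite{Ka}.

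Our proof is closest to~\cite{BV1}, and its elementary ingredients are known. From~\cite[Lemmas~2.2, 3.2, 5.1 and Proposition~5.2]{BV1} we take the idea of working modulo derivatives, which has its roots in~\cite{Ka}, the remark that $k$th powers are constants modulo $k$, and the use of Dwork's operator $\sum c_wx^w\mapsto\sum c_{pw}x^w$. The facts~\eqref{convex} and~\eqref{Dsigma} below are used in~\cite{V}. All of these are reproved here. What we believe to be new is the induction in Lemma~\ref{key}. It needs no ghosts, and it replaces the completed module, the estimates for the Cartier operator on it and the splitting theorem of~\cite[\S\S3--4]{BV1}. The lemma mentions neither $\sigma$ nor $D$, and parts (ii) and (iii) follow from it independently, by substitution.

\bigskip

For completeness we also treat the second theorem of~\cite{V}. Suppose that $R$ has characteristic zero, in the sense that $R\to R\otimes\Q$ is injective. We now allow $J$ in~\eqref{beta} to be either $\Delta^\circ\cap\Z^n$ or $\Delta\cap\Z^n$. In variables $\tau=(\tau_v)_{v\in J}$ define $l=(l_u)_{u\in J}$ by
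\[
l_u(\tau)=\sum_{v\in J}\sum_{k\ge1}(\beta_k)_{u,v}\,\frac{\tau_v^k}{k}=\tau_u+\ldots
\]

\begin{theorem}\label{fgl}
The formal group law $G_f(\tau,\tau')=l^{-1}(l(\tau)+l(\tau'))$ has coefficients in $R$.
\end{theorem}

In~\cite[Theorem~2]{V} the coefficients are shown to lie in $R\otimes\Z_{(p)}$ when $R$ has a Frobenius endomorphism, by means of ghosts and Hazewinkel's functional equation lemma. Zhang~\cite{Z} observed that the above form follows by passing to a universal $f$. For $\dim\Delta=n$ and interior points he also gave a proof by toric geometry, following Stienstra~\cite{St}. Our argument is their computation of the logarithm, with the sheaf cohomology replaced by an expansion of power series.

\bigskip

Section~\ref{sec:lemmas} contains the main lemma. Theorem~\ref{main} is deduced from it in Section~\ref{sec:proof}, and Theorem~\ref{fgl} is proved in Section~\ref{sec:fgl}. In Section~\ref{sec:limits} we note what the lemma says about the $p$-adic limits of the matrices in Theorem~\ref{main}.

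\section{Lemmas on exact Laurent polynomials}\label{sec:lemmas}

Put $\theta_i=x_i\,\partial/\partial x_i$. We call the elements of the $R$-module
\[
\Ex=\theta_1(\Lambda)+\ldots+\theta_n(\Lambda)
\]
\emph{exact}. For $w\in\Z^n$ let $\gcd(w)$ be the greatest common divisor of its coordinates, with $\gcd(0)=0$.

\begin{lemma}\label{exact}
\begin{itemize}
\item[(i)] A Laurent polynomial $\sum c_wx^w$ is exact if and only if $c_w\in\gcd(w)R$ for all $w$.
\item[(ii)] For $h\in\Lambda$ and $k\ge1$ we have $h^k\Ex\subseteq\Ex+k\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $\theta_i(x^w)=w_ix^w$ and $w_1R+\ldots+w_nR=\gcd(w)R$. Part (ii) is integration by parts: $h^k\theta_i(a)=\theta_i(h^ka)-k\,a\,h^{k-1}\theta_i(h)$.
\end{proof}

We will work with columns $H=(H_u)_{u\in J}$ of Laurent polynomials. Statements about the support, divisibility or exactness of a column refer to each of its entries. For $k\ge1$ define a matrix $[H]_k$ by
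\[
([H]_k)_{u,v}=\text{the coefficient of $x^{kv}$ in $H_u$},\qquad u,v\in J.
\]
Then $[\lambda H]_k=\lambda[H]_k$ for every $J\times J$ matrix $\lambda$ over $R$. If $X$ denotes the column $(x^u)_{u\in J}$, then $\beta_k=[Xf^{k-1}]_k$.

For $u\in\Delta^\circ$ and $y\in\Delta$ the point $\frac1ku+(1-\frac1k)y$ lies in $\Delta^\circ$. Therefore
\begin{equation}\label{convex}
\supp(X\phi^{k-1})\subseteq k\Delta^\circ\qquad\text{whenever }\supp(\phi)\subseteq\Delta.
\end{equation}
This is the only geometric fact that we use.

\begin{lemma}\label{key}
Suppose that $p$ is nilpotent in $R$. Let $\phi\in\Lambda$ be supported in $\Delta$, put $A_s=X\phi^{p^s-1}$, and assume that $[A_s]_{p^s}$ is invertible for every $s\ge0$. Let $m\ge0$, and let $H_0,H_1,\ldots$ be columns such that for every $s\ge0$
\begin{equation}\label{hyp}
\supp(H_s)\subseteq p^s\Delta^\circ\qquad\text{and}\qquad H_{s+1}\equiv H_s\cdot(\phi^{p-1})^{p^s}\mod p^{s+m}.
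\end{equation}
Then the matrices $\lambda_s=[H_s]_{p^s}\cdot[A_s]_{p^s}^{-1}$ satisfy, for every $s\ge0$,
\[
H_s-\lambda_sA_s\in p^m\Ex\qquad\text{and}\qquad\lambda_{s+1}\equiv\lambda_s\mod p^{s+m}.
\]
\end{lemma}

\begin{proof}
Put $E_s=H_s-\lambda_sA_s$. This column is supported in $p^s\Delta^\circ$ by~\eqref{convex} and~\eqref{hyp}, and $[E_s]_{p^s}=0$ by the choice of $\lambda_s$. Since $p^s\Delta^\circ\cap p^s\Z^n=p^sJ$, this means that
\begin{equation}\label{gap}
\text{no exponent occurring in $E_s$ lies in $p^s\Z^n$.}
\end{equation}
In particular $E_0=0$. We assume that $E_s\in p^m\Ex$, and deduce first that $\lambda_{s+1}\equiv\lambda_s \bmod p^{s+m}$ and then that $E_{s+1}\in p^m\Ex$.

As $A_{s+1}=A_s\cdot(\phi^{p-1})^{p^s}$, hypothesis~\eqref{hyp} gives
\[
E_{s+1}+(\lambda_{s+1}-\lambda_s)A_{s+1}=H_{s+1}-\lambda_sA_{s+1}\equiv E_s\cdot(\phi^{p-1})^{p^s}\mod p^{s+m}.
\]
Hence, by Lemma~\ref{exact}(ii),
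\begin{equation}\label{step}
E_{s+1}+(\lambda_{s+1}-\lambda_s)A_{s+1}\;\in\;p^m\Ex+p^{s+m}\Lambda.
\end{equation}
Apply $[\,\cdot\,]_{p^{s+1}}$. It kills $E_{s+1}$, and by Lemma~\ref{exact}(i) its values on exact columns are divisible by $p^{s+1}$. We obtain $(\lambda_{s+1}-\lambda_s)[A_{s+1}]_{p^{s+1}}\equiv0 \bmod p^{s+m}$, and so $\lambda_{s+1}\equiv\lambda_s \bmod p^{s+m}$.

Now~\eqref{step} says that $E_{s+1}\in p^m\Ex+p^{s+m}\Lambda$, so the coefficients of $x^w$ in $E_{s+1}$ lie in the ideal $p^m(\gcd(w)R+p^sR)$. If $x^w$ occurs in $E_{s+1}$, then $p^{s+1}\nmid\gcd(w)$ by~\eqref{gap}. Integers prime to $p$ are units in $R$, so $p^s\in\gcd(w)R$ and this ideal equals $p^m\gcd(w)R$. By Lemma~\ref{exact}(i) we conclude that $E_{s+1}\in p^m\Ex$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We write $f^{\sigma^m}$ for the result of applying $\sigma^m$ to the coefficients of $f$. For $\phi=f^{\sigma^m}$ we have $\supp(\phi)\subseteq\Delta$ and $[X\phi^{p^s-1}]_{p^s}=\sigma^m(\alpha_s)$.

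\begin{proof}[Proof of (i)]
Let $\phi=f^\sigma$. Raising the congruence $f^p\equiv\phi(x^p) \bmod p$ to the $p$th power $s$ times, we get
\begin{equation}\label{power}
f^{p^{s+1}}\equiv\phi(x^p)^{p^s}\mod p^{s+1}.
\end{equation}
The $R$-linear operator $\Ca(\sum c_wx^w)=\sum c_{pw}x^w$ on $\Lambda$ satisfies $\Ca(a(x)\,b(x^p))=\Ca(a)\,b$, as one sees on monomials. Put
\[
H_s=\Ca\bigl(Xf^{p^{s+1}-1}\bigr).
\]
Then $[H_s]_{p^s}=\alpha_{s+1}$, and $\supp(H_s)\subseteq p^s\Delta^\circ$ by~\eqref{convex}. Moreover, by~\eqref{power},
\begin{equation}\label{frob}
H_{s+1}=\Ca\bigl(Xf^{p^{s+1}-1}\cdot(f^{p^{s+1}})^{p-1}\bigr)\equiv H_s\cdot(\phi^{p-1})^{p^s}\mod p^{s+1}.
\end{equation}
Since $H_0$ is supported in $J$, it equals $\alpha_1X$. Iterating~\eqref{frob} modulo $p$ gives $H_s\equiv\alpha_1X\phi^{p^s-1} \bmod p$. Applying $[\,\cdot\,]_{p^s}$ we find $\alpha_{s+1}\equiv\alpha_1\cdot\sigma(\alpha_s) \bmod p$, which implies (i).
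\end{proof}

Each of the congruences in (ii) and (iii) is an equality over some quotient $R/p^NR$. Both $\sigma$ and $D$ descend to this quotient. We may therefore replace $R$ by it, keeping the same $\Delta$ and $J$. Then $p$ is nilpotent and, by (i), all matrices $\sigma^m(\alpha_s)$ are invertible. So Lemma~\ref{key} is available for every $\phi=f^{\sigma^m}$.

\begin{proof}[Proof of (ii)]
We have just checked that the columns $H_s=\Ca(Xf^{p^{s+1}-1})$ satisfy~\eqref{hyp} with $\phi=f^\sigma$ and $m=1$. For them $\lambda_s=\alpha_{s+1}\cdot\sigma(\alpha_s)^{-1}$, and Lemma~\ref{key} gives $\lambda_s\equiv\lambda_{s-1} \bmod p^s$ for $s\ge1$.
\end{proof}

\begin{proof}[Proof of (iii)]
For every $m\ge0$ we have
\begin{equation}\label{Dsigma}
D(\sigma^m(R))\subseteq p^mR.
\end{equation}
This is trivial for $m=0$, and it passes from $m$ to $m+1$ because $\sigma(r)=r^p+pr'$ implies
\[
D(\sigma^{m+1}(r))=p\,\sigma^m(r)^{p-1}D(\sigma^m(r))+p\,D(\sigma^m(r')).
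\]
Acting on coefficients, $D$ is a derivation of $\Lambda$ which does not enlarge supports. Let $\phi=f^{\sigma^m}$ and
\[
H_s=D\bigl(X\phi^{p^s-1}\bigr).
\]
Then $\supp(H_s)\subseteq p^s\Delta^\circ$ by~\eqref{convex}. The Leibniz rule gives
\[
H_{s+1}=H_s\cdot(\phi^{p-1})^{p^s}+(p-1)\,p^s\,X\phi^{p^{s+1}-2}\,D(\phi),
\]
and the last term is divisible by $p^{s+m}$ by~\eqref{Dsigma}. Thus~\eqref{hyp} holds. This time $\lambda_s=D(\sigma^m(\alpha_s))\cdot\sigma^m(\alpha_s)^{-1}$, and Lemma~\ref{key} gives $\lambda_{s+1}\equiv\lambda_s \bmod p^{s+m}$ for $s\ge0$.
\end{proof}

\section{Integrality of the formal group laws}\label{sec:fgl}

This section uses only~\eqref{convex}, which remains true with $\Delta$ in place of $\Delta^\circ$ when $J=\Delta\cap\Z^n$. The argument therefore covers both choices of $J$.

\begin{proof}[Proof of Theorem~\ref{fgl}]
By degree we mean total degree in $\tau,\tau'$. Let $I\subset\Lambda\lb\tau,\tau'\rb$ be the ideal of series with no term of degree $0$. For $a,b\in I$ put
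\[
a\oplus b=a+b-fab,\qquad L(a)=\sum_{k\ge1}\frac{f^{k-1}a^k}{k}.
\]
The operation $\oplus$ is commutative and associative, and $L(a\oplus b)=L(a)+L(b)$. It is enough to check these identities when $f$ and the arguments are independent variables, and then they follow from $1-f\cdot(a\oplus b)=(1-fa)(1-fb)$ and $fL(a)=-\log(1-fa)$.

Every $a\in I$ can be written as
\begin{equation}\label{expand}
a=\bigoplus_{v\in\Z^n}c_vx^{-v},\qquad c_v\in I\cap R\lb\tau,\tau'\rb,
\end{equation}
where in each degree only finitely many $c_v$ have a non-zero term. We construct the $c_v$ degree by degree, starting from $c_v=0$. Suppose that~\eqref{expand} holds in degrees less than $d$, where $d\ge1$, and let $\sum_ve_vx^{-v}$ be the part of degree $d$ of the left-hand side minus the right-hand side. Replacing each $c_v$ by $c_v+e_v$ changes the right-hand side by $\sum_ve_vx^{-v}$ and by terms of degree greater than $d$. So~\eqref{expand} now holds in degree $d$ as well.

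For $u\in J$, the coefficient of $x^{-u}$ in $L(c_vx^{-v})$ is
\[
\sum_{k\ge1}\bigl(\text{the coefficient of $x^{kv}$ in $x^uf^{k-1}$}\bigr)\,\frac{c_v^k}{k}.
\]
By~\eqref{convex} it vanishes unless $v\in J$. Hence~\eqref{expand} implies that the coefficient of $x^{-u}$ in $L(a)$ is $l_u(c)$, where $c=(c_v)_{v\in J}$.

Now take $a=\bigoplus_{v\in J}(\tau_vx^{-v}\oplus\tau'_vx^{-v})$. By additivity of $L$, the same coefficient equals $l_u(\tau)+l_u(\tau')$. Therefore $l(c)=l(\tau)+l(\tau')$, and $G_f=c$ has coefficients in $R$.
\end{proof}

\section{A remark on the limit matrices}\label{sec:limits}

We return to the setting of Theorem~\ref{main} and assume that $\alpha_1$ is invertible modulo $p$. The theorem shows that the limits
\[
F_\sigma=\lim_{s\to\infty}\alpha_{s+1}\cdot\sigma(\alpha_s)^{-1},\qquad N_D=-\lim_{s\to\infty}D(\alpha_s)\cdot\alpha_s^{-1}
\]
exist over $\varprojlim R/p^NR$. It was conjectured in~\cite{V} that they give the Frobenius operator and the Gauss--Manin connection on a unit-root crystal. For this interpretation we refer to~\cite{BV1,HLYY,Z}. One consequence of it, proved in the setting of Dwork crystals (see~\cite[\S4]{BV2}), is that the limits govern all the matrices $\beta_k$: if $p^s$ divides $k$, then
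\begin{equation}\label{allk}
\beta_{pk}\equiv F_\sigma\cdot\sigma(\beta_k)\mod p^{s+1},\qquad D(\beta_k)\equiv-N_D\cdot\beta_k\mod p^s.
\end{equation}

These congruences also follow from Lemma~\ref{key}, for every $p$ and with no condition on the vertex coefficients of $f$. Work over $R/p^{s+1}R$. Since $\phi^{k-p^s}$ is a $p^s$th power and $H_s-\lambda_sA_s\in p^m\Ex$, Lemma~\ref{exact} gives
\[
[H_s\phi^{k-p^s}]_k\equiv\lambda_s\cdot[X\phi^{k-1}]_k\mod p^{s+m}.
\]
In the situation of (ii) we have $H_s\phi^{k-p^s}\equiv\Ca(Xf^{pk-1})$ by~\eqref{power} and $\lambda_s\equiv F_\sigma$, both modulo $p^{s+1}$. In the situation of (iii) with $m=0$ we have $H_s\phi^{k-p^s}\equiv D(Xf^{k-1})$ and $\lambda_s\equiv-N_D$, both modulo $p^s$. This proves~\eqref{allk}.

\end{document}
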